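\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\title[Blow-up with high-order dissipation]
{Finite-time blow-up for the two-dimensional vector Burgers and
Kuramoto-Sivashinsky equations with high-order dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\real}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}

\begin{document}

\begin{abstract}
We prove that the vector Burgers equation with dissipation $(-\Delta)^{m}$ has
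smooth, real, periodic solutions which blow up in finite time, for every
sufficiently large $m$ and in every dimension $n\geq2$. There is no forcing, the
periods are arbitrary, and either ordinary viscosity or the destabilizing term of
the Kuramoto-Sivashinsky equation may be included. Thus hyperviscosity can create
singularities in an equation which is globally regular without it. For large $m$
this answers a question of Larios and Titi. The singularity is asymptotically
self-similar, and it also occurs for a scalar Kuramoto-Sivashinsky equation of
order $2m$ with an anisotropic, uniformly convex, quadratic nonlinearity. Its
profile consists of a band-limited solitary wave and a long wake.
\end{abstract}

\maketitle

\section{Introduction}

We study the system
\begin{equation}\label{vector}
u_{t}+u\cdot\nabla u+(-\Delta)^{m}u+a\Delta u=0
\end{equation}
for a real vector field $u$ on the torus
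$\mathbb{T}^{n}=\prod_{i=1}^{n}\real/L_{i}\mathbb{Z}$. Here $m>1$ and
$a\in\real$. For $m=2$ and $a=1$, this is the vector form of the equation of
Kuramoto and Tsuzuki \cite{kuramoto} and Sivashinsky \cite{sivashinsky}; see
\cite{LRY} for its relation to the scalar form. For $a<0$, it is the viscous
Burgers equation with hyperviscosity added. Together with \eqref{vector} we
consider the scalar equation
\begin{equation}\label{scalar}
\phi_{t}+H(\nabla\phi)+(-\Delta)^{m}\phi+a\Delta\phi=0,
\qquad H(\nabla\phi)=\frac{1}{2}\left(\phi_{x}^{2}+\beta\phi_{y}^{2}\right),
\end{equation}
in two dimensions. The usual flame front model has $m=2$ and $a=\beta=1$, and
nonlinearities with $\beta\neq1$ appear in the anisotropic Kuramoto-Sivashinsky
equation of Rost and Krug \cite{rostKrug}. For every $\beta$, differentiation
shows that if $\phi$ solves \eqref{scalar}, then
\begin{equation}\label{embedding}
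u=(\phi_{x},\beta\phi_{y})
\end{equation}
solves \eqref{vector}. The anisotropy is therefore a free parameter in the
choice of data for the isotropic system \eqref{vector}.

In one dimension the nonlinearity of \eqref{vector} conserves the $L^{2}$ norm,
and solutions are global \cite{tadmor}. With ordinary viscosity alone, solutions
are global in all dimensions by the maximum principle. Both arguments fail when
$n\geq2$ and $m>1$. For the two-dimensional Kuramoto-Sivashinsky equation, global
solutions have been constructed on thin domains \cite{sellTaboada}, and for small
data when there are few growing modes
\cite{ambroseMazzucato1,ambroseMazzucato2}. Ambrose, Lopes Filho, and
Nussenzveig Lopes \cite{ALN} obtained analytic solutions from small data of very
low regularity. Their paper, which is our starting point, draws attention to the
absence of a general global theory in dimensions two and higher. A recent account
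of the literature can be found in \cite{AMM}.

One might expect the difficulty to disappear when $m$ is large, as it does for
the Navier-Stokes equations by the theorem of Lions \cite{lions}. That theorem
relies on the energy identity, however. Larios and Titi
\cite[Section 5]{lariosTiti} observed that global regularity for the periodic
hyperviscous Burgers equation was unknown even for $n=2$, and they raised the
question of whether adding hyperviscosity can produce a finite-time singularity.
The same obstruction is emphasized by Larios and Yamazaki \cite{lariosYamazaki}.
The earlier blow-up results closest to this question use special boundary
conditions \cite{pokhozhaev,GMP}, a superquadratic nonlinearity in a bounded
domain \cite{BBT}, or complex-valued solutions \cite{KWYZ}.

We show that a singularity does occur. \emph{There is a number $m_{*}$ such that,
for every $m\geq m_{*}$, every $a\in\real$, and every torus of dimension
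$n\geq2$, some smooth real solution of \eqref{vector} blows up in finite time, in
$L^{p}$ for all $1\leq p\leq\infty$.} The restriction on the dimension is sharp.
We obtain the result by proving blow-up for \eqref{scalar} when $\beta>0$ is
small and $m$ is large. Our method gives no numerical value of $m_{*}$, and it
does not decide the classical case $m=2$ or the scalar case $\beta=1$.

The mechanism can be described as follows. As $m\to\infty$, hyperviscosity acts
as a sharp Fourier truncation; this was pointed out by Frisch et
al.~\cite{frisch}. When $\beta=0$, the truncated equation has a localized
traveling wave $\phi_{x}=Q(x-t,y)$. Since $\int Q\,dx$ is not identically zero,
the wave leaves behind it a trench in the graph of $\phi$, which we call the
wake. For every $\beta$, the nonlinearity of \eqref{scalar} conserves
\begin{equation}\label{indefinite}
\int\left(\phi_{x}^{2}-\beta\phi_{y}^{2}\right)dx\,dy.
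\end{equation}
The cancellation behind this is familiar from the work of Jin and Kohn on the
Aviles-Giga energy \cite{jinKohn}. If $\beta>0$, then the lengthening wake makes
a growing negative contribution to \eqref{indefinite}, and the wave must grow to
compensate. A larger wave travels faster, and so its amplitude obeys a Riccati
law.

To turn this picture into a proof, we construct an exact self-similar solution
near the wave and its wake. Self-similar profiles have been obtained from
solitary waves for slightly supercritical dispersive equations in
\cite{koch,BMR}, by different methods. We then transfer the solution to the torus
by adjusting finitely many unstable directions, a strategy used for instance in
\cite{CRS}. See also \cite{ABC} for the transfer of self-similar solutions to
other domains.

Section \ref{preliminarySection} contains notation and a perturbation lemma. We
construct the solitary wave in Section \ref{waveSection}, the self-similar
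solution in Section \ref{profileSection}, and the periodic solutions in Section
\ref{periodicSection}. The principal results are Theorem \ref{profileTheorem},
which opens Section \ref{profileSection}, and Theorems \ref{scalarTheorem} and
\ref{vectorTheorem}, which open Section \ref{periodicSection}. Section
\ref{conclusionSection} discusses their scope.

\section{Preliminaries}\label{preliminarySection}

Functions are real-valued unless we say otherwise. We write $\bx=(x,y)$ and
$\hat{f}(k)=\int_{\real^{2}}e^{-ik\cdot\bx}f(\bx)\,d\bx$. The norm and inner
product of $L^{2}$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We let $D$ be
the open unit disc, and we let $P$ be the Fourier multiplier with symbol
$\mathbf{1}_{D}$. The subscripts $e$ and $o$ on a function space indicate
functions which are even or odd in $y$. We will use the fact that
\begin{equation}\label{compact}
\text{for $g\in L^{2}(\real^{2})$, the map $f\mapsto gf$ is compact from
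$H^{1/4}(\real^{2})$ to $L^{1}(\real^{2})$.}
\end{equation}
This follows from Rellich's theorem when $g$ has compact support, and by
approximation in general.

For $j\in\{0,1,2\}$ and $p\geq0$, define
\[
\|f\|_{j,p}=\sum_{i=0}^{j}\left\|(1+|\bx|)^{p}\,\nabla^{i}f\right\|_{L^{\infty}},
\]
and let $X$ be the Banach space of $f\in C^{1}(\real^{2})$ for which
$\|f\|_{X}=\|f\|_{1,3}$ is finite.

From now on $m\geq4$ is real, and $G(t)=e^{-t(-\Delta)^{m}}$. The product of
$e^{-|k|^{2m}}$ with any polynomial belongs to $W^{8,1}(\real^{2})$. Hence the
kernel of $G(1)$ and all of its derivatives are $O((1+|\bx|)^{-8})$. Scaling then
gives
\begin{equation}\label{semigroup}
\|\nabla^{j}G(t)f\|_{0,p}\leq C_{m,j}\,t^{-j/2m}\|f\|_{0,p},
\qquad 0<t\leq1,\quad 0\leq p\leq4,\quad j\geq0.
\end{equation}
A mild solution is a solution of the Duhamel formula based on $G(t)$, with all
remaining terms of the equation regarded as sources.

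We will take two singular limits. In each of them the linear operators converge
strongly, and the following version of the quadratic fixed point lemma shows that
this suffices. We call a solution $z$ of $z=\calR\calN(z)$ \emph{nondegenerate}
if $I-\calR\calN'(z)$ is injective.

\begin{lemma}\label{fixedpoint}
Let $E$ and $F$ be Banach spaces and let $J$ be a compact interval. Let
$\calN(z)=\calL z+\calB(z,z)$, where $\calL:E\to F$ is bounded and linear and
$\calB:E\times E\to F$ is bounded, symmetric, and bilinear. Assume that
$\calN'(z)$ is compact for every $z\in E$. Let $\calR_{\varepsilon,b}:F\to E$ be
linear operators which are uniformly bounded and strongly continuous for
$(\varepsilon,b)\in[0,\varepsilon_{1}]\times J$. Suppose that $b\mapsto z_{0,b}$
is a continuous family of nondegenerate solutions of
\begin{equation}\label{abstractEquation}
z=\calR_{\varepsilon,b}\,\calN(z)
\end{equation}
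with $\varepsilon=0$. Then, for some $\varepsilon_{0}>0$, it extends to a
continuous family $z_{\varepsilon,b}$ of nondegenerate solutions on
$[0,\varepsilon_{0}]\times J$.
\end{lemma}

\begin{proof}
Put
\[
A_{\varepsilon,b}=I-\calR_{\varepsilon,b}\,\calN'(z_{0,b}),\qquad
r_{\varepsilon,b}=\calR_{\varepsilon,b}\,\calN(z_{0,b})-z_{0,b}.
\]
A bounded, strongly convergent sequence of operators converges uniformly on
compact sets, so $A_{\varepsilon,b}$ is continuous in operator norm. Each
$A_{0,b}$ is invertible by the Fredholm alternative. Since $J$ is compact,
$A_{\varepsilon,b}^{-1}$ exists, is continuous, and is uniformly bounded for
small $\varepsilon$. Also, $r_{\varepsilon,b}$ is continuous and tends to zero
with $\varepsilon$, uniformly in $b$. For $z=z_{0,b}+w$, equation
\eqref{abstractEquation} reads
\[
w=A_{\varepsilon,b}^{-1}r_{\varepsilon,b}
+A_{\varepsilon,b}^{-1}\calR_{\varepsilon,b}\calB(w,w).
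\]
For small $\varepsilon$, the right-hand side maps a fixed small ball to itself
with Lipschitz constant at most $1/2$. It is continuous in the parameters for
each $w$, and therefore so is its fixed point. The linearization at the resulting
solution is
$A_{\varepsilon,b}(I-2A_{\varepsilon,b}^{-1}\calR_{\varepsilon,b}\calB(w,\cdot))$,
which is invertible.
\end{proof}

\section{Existence and nondegeneracy of a solitary wave}\label{waveSection}

The truncated Burgers equation $u_{t}+\frac{1}{2}\partial_{x}P(u^{2})=0$
conserves both $\int u^{2}$ and $\int u^{3}$; see \cite{AKM} for the periodic
one-dimensional case. We find a traveling wave on $\real^{2}$ by maximizing the
second quantity with the first held fixed.

\begin{theorem}\label{waveTheorem}
There is a nonzero radial function $Q\in PL^{2}(\real^{2})$ such that
\begin{equation}\label{wave}
Q=\frac{1}{2}P(Q^{2}),
\end{equation}
and such that every solution $\theta\in L^{2}$ of $\theta=P(Q\theta)$ is a linear
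combination of $Q_{x}$ and $Q_{y}$.
\end{theorem}

\begin{proof}
\emph{Step 1: existence.} For nonnegative $g\in L^{2}(D)$, extended by zero, let
\[
I(g)=\iint g(k)g(k')g(-k-k')\,dk\,dk',\qquad S=\sup_{\|g\|=1}I(g).
\]
The Riesz rearrangement inequality \cite[Theorem 3.7]{liebLoss} says that $I(g)$
does not decrease when $g$ is replaced by its symmetric decreasing rearrangement.
We may thus take a maximizing sequence of radial, nonincreasing functions. These
are bounded by $\pi^{-1/2}|k|^{-1}$, so by Helly's theorem and dominated
convergence a subsequence converges in $L^{3/2}(D)$. By Young's inequality $I$ is
continuous on that space. The limit $g$ has $\|g\|\leq1$ and $I(g)=S>0$, and
hence it is a maximizer with $\|g\|=1$.

Since $|D\cap(D+k)|\geq\pi-2|k|$, testing with $\pi^{-1/2}\mathbf{1}_{D}$ gives
\[
S\geq\pi^{-3/2}\int_{D}(\pi-2|k|)\,dk=\frac{\pi-4/3}{\sqrt{\pi}}>1.
\]
For real $u\in PL^{2}$ we have $\int u^{3}\leq(2\pi)^{-4}I(|\hat{u}|)$, with
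equality when $\hat{u}=g$. Therefore the inverse transform of $g$ maximizes
$\int u^{3}/\|u\|^{3}$ among all nonzero real $u\in PL^{2}$. The Euler-Lagrange
equation is $g*g=Sg$ on $D$. Setting $f=g/S$, we obtain
\begin{equation}\label{fBound}
0\leq f=f*f\leq\|f\|^{2}=S^{-2}<1\qquad\text{on }D.
\end{equation}
Define $Q$ by $\hat{Q}=2(2\pi)^{2}f$. Then \eqref{wave} holds, and
$\int Q^{3}=2\|Q\|^{2}$.

For complex-valued $\theta\in PL^{2}$, let
\[
q(\theta)=\int(1-Q)|\theta|^{2}\,d\bx.
\]
If $\theta$ is real and orthogonal to $Q$, then $\int Q^{2}\theta=0$, and the
maximizing property gives
\[
2\|Q\|^{2}+3t^{2}\int Q\theta^{2}+O(t^{3})
=\int(Q+t\theta)^{3}\leq2\|Q\|^{2}+3t^{2}\|\theta\|^{2}+O(t^{4}).
\]
Treating real and imaginary parts separately, we conclude that
\begin{equation}\label{secondVariation}
q(\theta)\geq0\quad\text{for }\theta\perp Q,
\qquad\text{while}\qquad q(Q)=-\|Q\|^{2}<0.
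\end{equation}

\emph{Step 2: the set where $Q>1$ is a disc.} By the layer cake formula and
\eqref{fBound}, we have $f=\int\mathbf{1}_{\rho D}\,d\mu(\rho)$ almost
everywhere, for a positive measure $\mu$ on $(0,1]$ of mass less than $1$. With
$r=|\bx|$, it follows that
\begin{equation}\label{bessel}
Q(r)=\int\frac{4\pi\,\rho r\,J_{1}(\rho r)}{r^{2}}\,d\mu(\rho).
\end{equation}
We use the following facts about Bessel functions \cite[Chapter 9]{AS}:
\[
(J_{1}/s)'=-J_{2}/s,\qquad (sJ_{1})'=sJ_{0},\qquad
(J_{0}^{2}+J_{1}^{2})'=-2J_{1}^{2}/s.
\]
The first two positive zeros of $J_{0}$ are $s_{0}=2.40\ldots$ and $5.52\ldots$,
those of $J_{1}$ are $3.83\ldots$ and $7.01\ldots$, and the first of $J_{2}$ is
$5.13\ldots$. Also, $J_{1}(s_{0})=0.519\ldots$.

The first identity shows that $Q$ is strictly decreasing on $[0,5]$. The second
shows that $sJ_{1}(s)\leq s_{0}J_{1}(s_{0})<1.3$ on $[0,7]$, and the third shows
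that $J_{1}(s)<0.52<7/(4\pi)$ for $s\geq7$. Consequently
$4\pi sJ_{1}(s)\leq\max\{s,5\}^{2}$ for all $s\geq0$, and \eqref{bessel} gives
$Q(r)<1$ for $r\geq5$. Since $q(Q)<0$, the function $Q$ exceeds $1$ somewhere.
Hence there is $r_{0}>0$ such that
\begin{equation}\label{crossing}
(1-Q(r))(r^{2}-r_{0}^{2})>0\qquad\text{for }r\neq r_{0}.
\end{equation}

\emph{Step 3: division by $x+iy$.} We say that a function has mode $j$ if it has
the form $h(r)e^{ij\omega}$ in polar coordinates. Suppose that
$\theta\in PL^{2}$ has mode $j\geq0$ and that $\theta(0)=0$; the last condition
is automatic if $j\geq1$. Since $\theta$ is smooth, the function
$\eta=\theta/(x+iy)$ is in $L^{2}$. It has mode $j-1$, and so does $\hat{\eta}$.
The equation $i(\partial_{k_{1}}+i\partial_{k_{2}})\hat{\eta}=\hat{\theta}$ shows
that $\hat{\eta}$ is holomorphic in $k_{1}+ik_{2}$ for $|k|>1$, and so
$\hat{\eta}=c(k_{1}+ik_{2})^{j-1}$ there. This is square integrable only if
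$c=0$. Thus $\eta\in PL^{2}$. From \eqref{secondVariation} and \eqref{crossing}
we deduce that
\begin{equation}\label{division}
q(\theta)=r_{0}^{2}\,q(\eta)+\int(1-Q)(r^{2}-r_{0}^{2})|\eta|^{2}\,d\bx>0
\qquad\text{if }\theta\neq0\text{ and }\eta\perp Q.
\end{equation}

\emph{Step 4: the kernel.} The space of complex solutions of $\theta=P(Q\theta)$
is the null space of the Hermitian form $q$ on $PL^{2}$. It is invariant under
rotations and conjugation, so it suffices to examine its elements of mode
$j\geq0$.

If $j\geq2$, then $\eta\perp Q$ automatically, and \eqref{division} forces
$\theta=0$. If $j=1$, then $\eta\perp Q$ is a single linear condition on
$\theta$, so the solutions of mode $1$ form a space of dimension at most one. If
$j=0$, choose $c$ so that $\theta-cQ$ vanishes at the origin. Then
$q(\theta-cQ)=|c|^{2}q(Q)\leq0$, and $(\theta-cQ)/(x+iy)$ is orthogonal to $Q$
because it has mode $-1$. By \eqref{division} we have $\theta=cQ$, and then $c=0$
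because $q(\theta)=0$.

The null space therefore has dimension at most two. Differentiating \eqref{wave}
shows that it contains $Q_{x}$ and $Q_{y}$.
\end{proof}

\section{Existence of self-similar solutions}\label{profileSection}

\begin{theorem}\label{profileTheorem}
There exists $\beta_{0}>0$ such that for each $\beta\in(0,\beta_{0})$ there is
$m_{0}(\beta)\geq4$ with the following property. For every real
$m\geq m_{0}(\beta)$ there is a nonzero $\Phi\in H^{3}(\real^{2})\cap X$ such
that
\begin{equation}\label{selfSimilar}
\phi_{*}(t,\bx)=(1-t)^{-1+1/m}\,\Phi\left(\frac{\bx}{(1-t)^{1/2m}}\right)
\end{equation}
is a mild solution of \eqref{scalar}, with $a=0$, on
$(-\infty,1)\times\real^{2}$.
\end{theorem}

In Section \ref{linearSection} we formulate the equation for $\Phi$ and find its
limit as $m\to\infty$. We study the limit problem for small $\beta$ in Section
\ref{truncatedSection}, and we return to finite $m$ in Section
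\ref{finiteSection}.

\subsection{Linear estimates}\label{linearSection}

Define
\[
\calT F(\bx)=\int_{1}^{\infty}\tau^{-2+1/m}
\left(G(1-\tau^{-1})F\right)\left(\tau^{-1/2m}\bx\right)d\tau.
\]
Since $m\geq4$, this operator is bounded on $L^{1}$. For $p\in\{0,3\}$, estimate
\eqref{semigroup} gives
\begin{equation}\label{TBound}
\|\calT F\|_{1,p}\leq C\|F\|_{0,p}\int_{1}^{\infty}
\tau^{-2+(2+p)/2m}(1-\tau^{-1})^{-1/2m}\,d\tau\leq C_{m}\|F\|_{0,p}.
\end{equation}
We will solve
\begin{equation}\label{profile}
\Phi=-\calT H(\nabla\Phi)
\end{equation}
in $H^{3}$. After the substitution $\tau=1-s$, equation \eqref{profile} is the
case $t=0$ of
\[
\phi_{*}(t)=-\int_{-\infty}^{t}G(t-s)H(\nabla\phi_{*}(s))\,ds.
\]
By scaling it implies this identity for all $t<1$, and then $\phi_{*}$ is a mild
solution by the semigroup property.

Because the wave travels as it grows, the profile will be centered far from the
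origin. For a parameter $\sigma>0$, to be determined, we write
\begin{equation}\label{shift}
\Phi(x,y)=\sigma^{-1}\Psi(x+2m/\sigma,y).
\end{equation}
Taking Fourier transforms and setting $\tau=e^{s}$, we find that \eqref{profile}
is equivalent to $\Psi=-\calR_{m,\sigma}H(\nabla\Psi)$, where
\begin{multline}\label{Rm}
\widehat{\calR_{m,\sigma}F}(k)=\frac{1}{\sigma}\int_{0}^{\infty}
\exp\left(-\Big(1-\frac{2}{m}\Big)s+\frac{2mik_{1}}{\sigma}\big(e^{s/2m}-1\big)
-(e^{s}-1)|k|^{2m}\right)\\
\times\hat{F}\big(e^{s/2m}k\big)\,ds.
\end{multline}
We complete the definition by setting
\begin{equation}\label{Rinfinity}
\widehat{\calR_{\infty,\sigma}F}(k)=\frac{\mathbf{1}_{D}(k)}{\sigma-ik_{1}}\hat{F}(k).
\end{equation}

\begin{lemma}\label{largeOrder}
The operators $\calR_{m,\sigma}:L^{1}_{e}\to H^{3}_{e}$ are uniformly bounded and
strongly continuous in $(1/m,\sigma)$, for $1/m\in[0,1/4]$ and $\sigma$ in any
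compact subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
The operators preserve reality and parity in $y$. Since $e^{s}-1\geq s$, we have
\[
|\widehat{\calR_{m,\sigma}F}(k)|\leq
\frac{\|F\|_{L^{1}}}{\sigma(\frac{1}{2}+|k|^{2m})}
\leq\frac{C\|F\|_{L^{1}}}{\sigma(1+|k|)^{8}},
\]
with $C$ independent of $m$, and the last bound holds for $m=\infty$ too. By
dominated convergence it remains to check continuity in the parameters for each
fixed $k$ with $|k|\neq1$. The integrand in \eqref{Rm} is bounded by
$e^{-s/2}\|F\|_{L^{1}}$, and it is continuous in the parameters because $\hat{F}$
is continuous. As $m\to\infty$ with $s>0$ fixed, it tends to
$\mathbf{1}_{D}(k)e^{-s+ik_{1}s/\sigma}\hat{F}(k)$, locally uniformly in
$\sigma$. Integration of this limit gives \eqref{Rinfinity}.
\end{proof}

The limit problem is invariant under translations in $x$. To remove the resulting
degeneracy we add a term of rank one, and consider
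\begin{equation}\label{modified}
\Psi=-\calR_{m,\sigma}\big(H(\nabla\Psi)+\lambda(\Psi)\,QQ_{x}\big),
\qquad\lambda(\Psi)=\langle\Psi_{x},Q_{x}\rangle.
\end{equation}
Notice that $QQ_{x}\in L^{1}_{e}$ and $P(QQ_{x})=Q_{x}$. At the end we will
choose $\sigma$ so that $\lambda(\Psi)=0$.

\subsection{The truncated problem with small $\beta$}\label{truncatedSection}

Let $M$ be the even function of $y$ with Fourier transform
\[
\hat{M}(k_{2})=\tfrac{1}{2}\mathbf{1}_{\{|k_{2}|<1\}}\,\widehat{Q^{2}}(0,k_{2}).
\]
It describes the cross-section of the wake. Since $\hat{M}$ is continuous and
positive near $0$, the derivative $M'$ is a nonzero element of $L^{2}(\real)$.
We set
\[
b_{*}=\frac{2\|Q\|^{2}}{\|M'\|_{L^{2}(\real)}^{2}},\qquad J=[b_{*}/2,\,2b_{*}].
\]

\begin{lemma}\label{truncatedLemma}
There exists $\beta_{0}>0$ such that for each $\beta\in(0,\beta_{0})$ there is a
continuous family $\Psi_{b}\in H^{3}_{e}$, $b\in J$, of nonzero, nondegenerate
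solutions of \eqref{modified} with $m=\infty$ and $\sigma=\beta/b$. Moreover,
\begin{equation}\label{signs}
\lambda(\Psi_{b_{*}/2})>0>\lambda(\Psi_{2b_{*}}).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: separation of scales.} For now we regard $\sigma>0$ and $b\in J$ as
the parameters, with $\beta=b\sigma$. The wave has length of order one, while the
wake has length of order $1/\sigma$. We therefore use the unknowns
\begin{equation}\label{UV}
U(x,y)=\Psi_{x}(x,y),\qquad V(\xi,y)=\Psi_{y}(\xi/\sigma,y).
\end{equation}
Define
\[
\calN(U,V)=(F_{1},F_{2})
=\left(\tfrac{1}{2}U^{2}+\langle U,Q_{x}\rangle QQ_{x},\ \tfrac{1}{2}V^{2}\right).
\]
Then \eqref{modified}, with $m=\infty$, states that
\begin{equation}\label{recover}
\Psi=-\calR_{\infty,\sigma}\big(F_{1}(x,y)+b\sigma F_{2}(\sigma x,y)\big).
\end{equation}
For arbitrary $F_{1},F_{2}\in L^{1}_{e}$, let $\calS_{\sigma,b}(F_{1},F_{2})$ be
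the pair $(U,V)$ obtained from \eqref{recover} and \eqref{UV}. Explicitly,
\begin{align*}
\hat{U}(k)&=\mathbf{1}_{D}(k)\,\frac{ik_{1}}{ik_{1}-\sigma}
\left(\hat{F}_{1}(k)+b\hat{F}_{2}(k_{1}/\sigma,k_{2})\right),\\
\hat{V}(k)&=\mathbf{1}_{D}(\sigma k_{1},k_{2})\,\frac{ik_{2}}{ik_{1}-1}
\left(\hat{F}_{1}(\sigma k_{1},k_{2})+b\hat{F}_{2}(k)\right).
\end{align*}
We define $\calS_{0,b}$ by
\begin{equation}\label{S0}
\hat{U}(k)=\mathbf{1}_{D}(k)\hat{F}_{1}(k),\qquad
\hat{V}(k)=\mathbf{1}_{\{|k_{2}|<1\}}\frac{ik_{2}}{ik_{1}-1}
\left(\hat{F}_{1}(0,k_{2})+b\hat{F}_{2}(k)\right).
\end{equation}
These are the almost everywhere limits of the preceding expressions as
$\sigma\to0$, by the continuity of $\hat{F}_{1}$ and the Riemann-Lebesgue lemma
for $\hat{F}_{2}$. For all $\sigma\in[0,1]$ and $b\in J$, we have
\[
|\hat{U}(k)|+|\hat{V}(k)|\leq
C\,\frac{\mathbf{1}_{\{|k_{2}|<1\}}}{1+|k_{1}|}
\left(\|F_{1}\|_{L^{1}}+\|F_{2}\|_{L^{1}}\right).
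\]
The right-hand side is square integrable with the weight $(1+|k|)^{1/2}$. By
dominated convergence, the operators
\[
\calS_{\sigma,b}:L^{1}_{e}\times L^{1}_{e}\to E=H^{1/4}_{e}\times H^{1/4}_{o}
\]
are uniformly bounded and strongly continuous on $[0,1]\times J$. The derivatives
of $\calN:E\to L^{1}_{e}\times L^{1}_{e}$ are compact by \eqref{compact}. We will
apply Lemma \ref{fixedpoint}, with $\varepsilon=\sigma$, to
\begin{equation}\label{system}
(U,V)=\calS_{\sigma,b}\,\calN(U,V).
\end{equation}

\emph{Step 2: the solution at $\sigma=0$.} Since $\langle Q,Q_{x}\rangle=0$, the
first equation of \eqref{system} is solved by $U=Q$. Let $\Pi$ be the multiplier
$\mathbf{1}_{\{|k_{2}|<1\}}$ in the variable $y$. By \eqref{S0}, the second
equation is then
\begin{equation}\label{wake}
V_{\xi}-V=\frac{b}{2}\Pi\partial_{y}(V^{2})+\delta_{0}(\xi)M'(y),
\end{equation}
in the sense of distributions. We take $V=0$ for $\xi>0$. For $\xi<0$ we solve
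\eqref{wake} as an ordinary differential equation in the space of odd functions
in $\Pi L^{2}(\real)$, starting from $V(0^{-})=-M'$. The quadratic term is
bounded on this space by Bernstein's inequality. It is orthogonal to $V$, since
$\int V\partial_{y}(V^{2})\,dy=0$. Thus the solution, which we call $V_{b}$,
exists for all $\xi<0$ and satisfies
\begin{equation}\label{wakeEnergy}
\|V_{b}(\xi)\|_{L^{2}(\real)}=e^{\xi}\|M'\|_{L^{2}(\real)},\qquad
\|V_{b}\|^{2}=\frac{1}{2}\|M'\|_{L^{2}(\real)}^{2}=\frac{\|Q\|^{2}}{b_{*}}.
\end{equation}
By continuous dependence and dominated convergence, $b\mapsto V_{b}$ is
continuous into $L^{2}(\real^{2})$. Since $(Q,V_{b})$ solves \eqref{system}, it
follows that $b\mapsto(Q,V_{b})$ is continuous into $E$.

To check nondegeneracy, let $(\theta,\eta)\in E$ solve the linearized system. Its
first equation is
\[
\theta=P(Q\theta)+\langle\theta,Q_{x}\rangle Q_{x}.
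\]
Pairing with $Q_{x}$ and using $P(QQ_{x})=Q_{x}$, we find
$\langle\theta,Q_{x}\rangle=0$. Since $\theta$ is even in $y$, Theorem
\ref{waveTheorem} now gives $\theta=0$. The second equation becomes
\[
\eta_{\xi}-\eta=b\,\Pi\partial_{y}(V_{b}\eta),
\qquad\eta\in L^{2}(\real;\Pi L^{2}(\real)).
\]
This is a linear ordinary differential equation on the whole line with uniformly
bounded operator coefficients; in particular, $\eta$ is continuous in $\xi$. For
$\xi>0$ it gives $\eta(\xi)=e^{\xi}\eta(0)$, so square integrability forces
$\eta(0)=0$. By uniqueness, $\eta=0$.

\emph{Step 3: positive $\sigma$.} Lemma \ref{fixedpoint} gives a continuous
family of nondegenerate solutions $(U,V)$ of \eqref{system} for
$(\sigma,b)\in[0,\sigma_{0}]\times J$. We take $\sigma_{0}$ small enough that
$U\neq0$. For $\sigma>0$, define $\Psi\in H^{3}_{e}$ by \eqref{recover}. Then
\eqref{UV} holds, so $\Psi$ is a nonzero solution of \eqref{modified}, and it
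depends continuously on $(\sigma,b)$. If $\psi\in H^{3}_{e}$ solves the
linearization of \eqref{modified}, then
$(\psi_{x}(x,y),\psi_{y}(\xi/\sigma,y))$ solves the linearization of
\eqref{system}. Hence $\nabla\psi=0$, and $\Psi$ is nondegenerate.

\emph{Step 4: the sign of $\lambda$.} The function $\Psi$ belongs to $PL^{2}$,
and therefore to every Sobolev space. It satisfies
\begin{equation}\label{truncatedPDE}
\sigma\Psi-\Psi_{x}+PH(\nabla\Psi)+\lambda(\Psi)Q_{x}=0.
\end{equation}
We pair this equation with $\Psi_{xx}-\beta\Psi_{yy}$. The term $\Psi_{x}$
contributes nothing. Neither does the nonlinear term, since
\begin{equation}\label{cancellation}
\int(\Psi_{x}^{2}+\beta\Psi_{y}^{2})(\Psi_{xx}-\beta\Psi_{yy})
=\beta\int\Psi_{y}^{2}\Psi_{xx}-\beta\int\Psi_{x}^{2}\Psi_{yy}=0.
\end{equation}
Indeed, both integrals in the middle equal $-2\int\Psi_{x}\Psi_{y}\Psi_{xy}$.
Using $\beta\|\Psi_{y}\|^{2}=b\|V\|^{2}$ and integrating by parts, we are left
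with
\[
\lambda(\Psi)\,\langle-Q_{xx}+\beta Q_{yy},U\rangle
=\sigma\left(\|U\|^{2}-b\|V\|^{2}\right).
\]
In view of \eqref{wakeEnergy}, it follows that
\[
\lim_{\sigma\to0}\frac{\lambda(\Psi)}{\sigma}
=\frac{\|Q\|^{2}}{\|Q_{x}\|^{2}}\left(1-\frac{b}{b_{*}}\right).
\]
After decreasing $\sigma_{0}$, we thus have the signs in \eqref{signs} at the two
endpoints of $J$, for all $\sigma\in(0,\sigma_{0}]$. The lemma follows with
$\beta_{0}=b_{*}\sigma_{0}/2$, by restricting the family to $\sigma=\beta/b$.
\end{proof}

\subsection{Existence of the profile for finite $m$}\label{finiteSection}

\begin{proof}[Proof of Theorem \ref{profileTheorem}]
Fix $\beta\in(0,\beta_{0})$. We apply Lemma \ref{fixedpoint} to \eqref{modified},
with $E=H^{3}_{e}$, $F=L^{1}_{e}$, $\varepsilon=1/m$, and the operators
$-\calR_{m,\beta/b}$. Its hypotheses hold by \eqref{compact} and Lemmas
\ref{largeOrder} and \ref{truncatedLemma}. For all large $m$ we obtain solutions
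$\Psi_{m,b}$ which are continuous in $b\in J$, and which converge to $\Psi_{b}$
uniformly in $b$ as $m\to\infty$. Hence there is $m_{0}(\beta)\geq4$ such that,
for $m\geq m_{0}(\beta)$, these solutions are nonzero and $\lambda(\Psi_{m,b})$
has opposite signs at the endpoints of $J$. By the intermediate value theorem,
$\lambda(\Psi_{m,b})=0$ for some $b$. Formula \eqref{shift} then gives a nonzero
solution $\Phi\in H^{3}$ of \eqref{profile}.

It remains to show that $\Phi\in X$. By Sobolev embedding, $\Phi$ and
$\nabla\Phi$ are continuous and tend to zero at infinity. We can therefore write
$H(\nabla\Phi)=F_{0}+c\cdot\nabla\Phi$, where $F_{0}$ is bounded with compact
support and the vector field $c$ is as small as we wish in $L^{\infty}$. Then
\[
\Phi=-\calT F_{0}-\calT(c\cdot\nabla\Phi).
\]
Keep $F_{0}$ and $c$ fixed. By \eqref{TBound}, the right-hand side is a
contraction both on $X$ and on the larger space of $C^{1}$ functions with finite
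norm $\|\cdot\|_{1,0}$. The two fixed points coincide, so $\Phi\in X$.
\end{proof}

\section{Blow-up with periodic data}\label{periodicSection}

Let $\Gamma=L_{1}\mathbb{Z}\times L_{2}\mathbb{Z}$, and let
$\calC=[-L_{1}/2,L_{1}/2)\times[-L_{2}/2,L_{2}/2)$ be the period cell centered at
the origin.

\begin{theorem}\label{scalarTheorem}
Let $\beta\in(0,\beta_{0})$, $m\geq m_{0}(\beta)$, and $\Phi$ be as in Theorem
\ref{profileTheorem}. Let $a\in\real$ and $L_{1},L_{2}>0$ be arbitrary. Then
there are $T\in(0,\infty)$ and a real solution
$\phi\in C^{\infty}([0,T)\times\mathbb{T}^{2})$ of \eqref{scalar} such that, with
$\ell=(T-t)^{1/2m}$,
\begin{equation}\label{asymptotics}
\lim_{t\to T}\ \sup_{\bx\in\calC}\Big(
\big|\ell^{2m-2}\phi(t,\bx)-\Phi(\bx/\ell)\big|
+\big|\ell^{2m-1}\nabla\phi(t,\bx)-(\nabla\Phi)(\bx/\ell)\big|\Big)=0.
\end{equation}
\end{theorem}

\begin{theorem}\label{vectorTheorem}
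There exists $m_{*}$ with the following property. Let $m\geq m_{*}$, $n\geq2$,
$a\in\real$, and $L_{1},\ldots,L_{n}>0$. Then there are $T\in(0,\infty)$ and a
real solution $u\in C^{\infty}([0,T)\times\mathbb{T}^{n};\real^{n})$ of
\eqref{vector}, with zero mean, such that
\[
\liminf_{t\to T}\,(T-t)^{1-\frac{1}{2m}-\frac{1}{mp}}
\|u(t)\|_{L^{p}(\mathbb{T}^{n})}>0\qquad\text{for all }1\leq p\leq\infty.
\]
In particular, every $L^{p}$ norm of $u(t)$ tends to infinity as $t\to T$.
\end{theorem}

Theorem \ref{vectorTheorem} follows from Theorem \ref{scalarTheorem}. Indeed,
take $\beta=\beta_{0}/2$, $m_{*}=m_{0}(\beta)$, and
$u=(\phi_{x},\beta\phi_{y},0,\ldots,0)$, as in \eqref{embedding}. There is a disc
on which $|\nabla\Phi|$ is bounded below. By \eqref{asymptotics}, for $t$ near
$T$ we have $|u|\geq c\,\ell^{1-2m}$ on a set of measure at least $c\,\ell^{2}$,
which gives the stated bound.

The rest of this section proves Theorem \ref{scalarTheorem}. Constants may now
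depend on $\beta$, $m$, $\Phi$, $a$, and the periods.

\subsection{Reduction to an equation on the plane}

For $R\geq1$ and $v\in X$, let
$\Sigma_{R}v=\sum_{\gamma\in\Gamma}v(\cdot+R\gamma)$. The series and its gradient
converge locally uniformly. We consider, on $\real^{2}$, the equation
\begin{equation}\label{plane}
v_{t}+(-\Delta)^{m}v+aR^{2-2m}\Delta v
+\mathbf{1}_{R\calC}\,H(\nabla\Sigma_{R}v)=0.
\end{equation}
It has two useful properties. First, the translates of $\calC$ tile the plane and
$\Sigma_{1}$ commutes with $G(t)$. Hence, if $v$ is a mild solution with $R=1$,
then $\Sigma_{1}v$ is a periodic mild solution of \eqref{scalar}. Second, if $v$
solves \eqref{plane}, then $\rho^{2m-2}v(\rho^{2m}t,\rho\bx)$ solves it with $R$
replaced by $R/\rho$. When $R=\infty$, we understand \eqref{plane} to be
\eqref{scalar} with $a=0$.

For $N\geq2$, put
\[
t_{1}=1-N^{-2m},\qquad \calD f(\bx)=N^{2-2m}f(\bx/N).
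\]
Then $\calD\phi_{*}(t_{1})=\Phi$ and $\|\calD\|_{X\to X}\leq N^{5-2m}$. By
\eqref{semigroup}, we may fix $N$ so large that
\begin{equation}\label{freeContraction}
\|\calD G(t_{1})\|_{X\to X}\leq\frac{1}{2}.
\end{equation}

Let $\calX$ be the space of functions $v$ on $[0,t_{1}]\times\real^{2}$ for which
$v$ and $\nabla v$ are continuous and $\|v\|_{\calX}=\sup_{t}\|v(t)\|_{X}$ is
finite. The mild form of \eqref{plane} with data $f\in X$ is
\begin{equation}\label{mild}
v=Gf+\calL_{R}v+\calB_{R}(v,v).
\end{equation}
Here $(Gf)(t)=G(t)f$,
\[
\calL_{R}v=-aR^{2-2m}\int_{0}^{t}\operatorname{div}G(t-s)\nabla v(s)\,ds,
\]
and $\calB_{R}$ is the symmetric bilinear map determined by
\[
\calB_{R}(v,v)=-\int_{0}^{t}G(t-s)
\big[\mathbf{1}_{R\calC}\,H(\nabla\Sigma_{R}v(s))\big]\,ds.
\]
In $\calB_{\infty}$ the bracket is replaced by $H(\nabla v(s))$, and
$\calB_{\infty}$ is bounded on $\calX$ by \eqref{semigroup}. We claim that, in
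the operator norms on $\calX$,
\begin{equation}\label{smallError}
\|\calL_{R}\|+\|\calB_{R}-\calB_{\infty}\|\leq CR^{-3}.
\end{equation}
The bound on $\calL_{R}$ follows from \eqref{semigroup} with $j\leq2$. If
$\bx\in R\calC$, then $|\bx+R\gamma|\geq R|\gamma|/2$ for all $\gamma\in\Gamma$,
and so
\[
|\nabla(\Sigma_{R}v-v)(\bx)|\leq CR^{-3}\|v\|_{X}
\leq C(1+|\bx|)^{-3}\|v\|_{X}.
\]
If $\bx\notin R\calC$, then $|\nabla v(\bx)|\leq CR^{-3}\|v\|_{X}$. Together
these estimates give
\[
\|\mathbf{1}_{R\calC}\,H(\nabla\Sigma_{R}v)-H(\nabla v)\|_{0,3}
\leq CR^{-3}\|v\|_{X}^{2}.
\]
Now \eqref{smallError} follows from \eqref{semigroup} and polarization.

\subsection{Evolution from one scale to the next}

\begin{lemma}\label{stepLemma}
There are constants $C,\delta_{0}>0$ and a bounded linear operator $K$ on $X$,
with $K-\calD G(t_{1})$ compact, for which the following holds. If
$0<\delta\leq\delta_{0}$, $R^{-3}\leq\delta$, and $\|h\|_{X}\leq\delta$, then
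\eqref{mild} with $f=\Phi+h$ has a solution $v$ satisfying
\begin{equation}\label{step}
\|v-\phi_{*}\|_{\calX}\leq C(\|h\|_{X}+R^{-3}),\qquad
\calD v(t_{1})=\Phi+Kh+\calE_{R}(h).
\end{equation}
Here $\|\calE_{R}(0)\|_{X}\leq CR^{-3}$, and $\calE_{R}$ has Lipschitz constant
at most $C\delta$ on the ball $\|h\|_{X}\leq\delta$.
\end{lemma}

\begin{proof}
In the equivalent norm $\sup_{t}e^{-\kappa t}\|v(t)\|_{X}$ on $\calX$, the
operator $2\calB_{\infty}(\phi_{*},\cdot)$ has norm at most
$C\int_{0}^{1}e^{-\kappa s}s^{-1/2m}\,ds$. This is less than $1$ for large
$\kappa$, so $\calA=I-2\calB_{\infty}(\phi_{*},\cdot)$ is invertible on $\calX$.
Write $v=\phi_{*}+w$. Since $\phi_{*}=G\Phi+\calB_{\infty}(\phi_{*},\phi_{*})$,
equation \eqref{mild} becomes $w=\calA^{-1}Gh+\calM_{R}(w)$, where
\[
\calM_{R}(w)=\calA^{-1}\big[\calB_{\infty}(w,w)+\calL_{R}(\phi_{*}+w)
+(\calB_{R}-\calB_{\infty})(\phi_{*}+w,\phi_{*}+w)\big].
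\]
By \eqref{smallError}, we have $\|\calM_{R}(0)\|_{\calX}\leq CR^{-3}$, and the
Lipschitz constant of $\calM_{R}$ on the ball of radius $r\leq1$ is at most
$C(r+R^{-3})$. For small $\delta_{0}$, the contraction mapping theorem gives a
solution $w$ which is uniformly Lipschitz in $h$ and obeys the first bound in
\eqref{step}. The remaining estimates then hold with
\[
Kh=\calD\big[(\calA^{-1}Gh)(t_{1})\big],\qquad
\calE_{R}(h)=\calD\big[\calM_{R}(w)(t_{1})\big].
\]

Finally,
\[
Kh-\calD G(t_{1})h=2\calD\big[\calB_{\infty}(\phi_{*},\calA^{-1}Gh)(t_{1})\big].
\]
The source in this Duhamel integral is bounded by $C(1+|\bx|)^{-6}\|h\|_{X}$. By
\eqref{semigroup}, the right-hand side is therefore bounded by $C\|h\|_{X}$ in
the norm $\|\cdot\|_{2,4}$. Bounded sets for that norm are precompact in $X$, by
the Arzel\`a-Ascoli theorem.
\end{proof}

\subsection{Choice of the initial data}

\begin{proof}[Proof of Theorem \ref{scalarTheorem}]
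By \eqref{freeContraction}, Lemma \ref{stepLemma}, and the analytic Fredholm
theorem, the spectrum of $K$ in $\{|z|>1/2\}$ consists of isolated eigenvalues of
finite multiplicity. Choose $\vartheta\in(1/2,1)$ so that the circle
$|z|=\vartheta$ does not meet the spectrum. Let $P_{s}$ and $P_{u}$ be the
spectral projections for the inside and the outside of this circle. They preserve
real functions, since the circle is invariant under conjugation. Let $K_{s}$ and
$K_{u}$ be the restrictions of $K$ to their ranges. There are
$\vartheta_{-}<\vartheta<\vartheta_{+}$ with
\[
\|K_{s}^{j}\|\leq C\vartheta_{-}^{j},\qquad
\|K_{u}^{-j}\|\leq C\vartheta_{+}^{-j},\qquad j\geq0.
\]

Let $Y$ be the space of sequences $(h_{j})_{j\geq0}$ in $X$, with norm
$\sup_{j}\vartheta^{-j}\|h_{j}\|_{X}$. Summing geometric series, we see that
\[
(\mathcal{K}g)_{j}=\sum_{0\leq i<j}K_{s}^{j-1-i}P_{s}g_{i}
-\sum_{i\geq j}K_{u}^{j-1-i}P_{u}g_{i}
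\]
defines a bounded operator on $Y$. It satisfies
$(\mathcal{K}g)_{j+1}=K(\mathcal{K}g)_{j}+g_{j}$.

Put $R_{j}=N^{j}R_{0}$, and consider the map
$(h_{j})\mapsto\mathcal{K}\big((\calE_{R_{j}}(h_{j}))_{j}\big)$ on the ball of
radius $\delta$ in $Y$, where $R_{0}^{-3}\leq\delta\leq\delta_{0}$. Its Lipschitz
constant is at most $C\delta$. Since $N^{-3}<\vartheta$, its value at zero has
norm at most $CR_{0}^{-3}$. We first choose $\delta$ small and then choose
$R_{0}$ large, so that the map is a contraction of the ball. Its fixed point
satisfies
\[
h_{j+1}=Kh_{j}+\calE_{R_{j}}(h_{j}),\qquad\|h_{j}\|_{X}\leq\delta\vartheta^{j}.
\]
Let $v_{j}$ be the solution given by Lemma \ref{stepLemma} for $R=R_{j}$ and
$h=h_{j}$. Then
\begin{equation}\label{chain}
v_{j+1}(0)=\calD v_{j}(t_{1}),\qquad
\|v_{j}-\phi_{*}\|_{\calX}\leq C\vartheta^{j}.
\end{equation}

Set $T=R_{0}^{-2m}$ and $T_{j}=T-R_{j}^{-2m}$, so that
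$R_{j}^{2m}(T_{j+1}-T_{j})=t_{1}$. Define
\[
v(t,\bx)=R_{j}^{2m-2}\,v_{j}\big(R_{j}^{2m}(t-T_{j}),R_{j}\bx\big),
\qquad T_{j}\leq t\leq T_{j+1}.
\]
By \eqref{chain} the pieces agree at the times $T_{j}$. By scaling, $v$ is a mild
solution of \eqref{plane} with $R=1$ on $[0,T)$. Hence $\phi=\Sigma_{1}v$ is a
periodic mild solution of \eqref{scalar}, bounded in $C^{1}$ on compact
subintervals of $[0,T)$.

For $T_{j}\leq t\leq T_{j+1}$ we have $1/N\leq\ell R_{j}\leq1$ and
\[
\ell^{2m-2}v(t,\ell\bx)-\Phi(\bx)
=(\ell R_{j})^{2m-2}\,(v_{j}-\phi_{*})\big(R_{j}^{2m}(t-T_{j}),\ell R_{j}\bx\big).
\]
By \eqref{chain}, this tends to zero in $X$ as $t\to T$. In the rescaled
variables $\Sigma_{1}$ becomes $\Sigma_{1/\ell}$. On the cell $\ell^{-1}\calC$,
the terms with $\gamma\neq0$ contribute $O(\ell^{3})$ to the function and to its
gradient, as in the proof of \eqref{smallError}. This proves \eqref{asymptotics}.

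It remains to check smoothness. Suppose that $\phi$ is bounded in $C^{k}$ on
compact subintervals of $(0,T)$, for some $k\geq1$. Then $H(\nabla\phi)$ is
bounded in $C^{k-1}$, and $\Delta\phi$ is the divergence of a field bounded in
$C^{k-1}$. Since $t^{-3/2m}$ is integrable at zero, Duhamel's formula and
\eqref{semigroup} give such bounds in $C^{k+1}$. By induction and the equation,
$\phi$ is smooth on $(0,T)\times\mathbb{T}^{2}$. Moving the origin of time to any
point of $(0,T)$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{conclusionSection}

The coefficient of the hyperviscosity plays no role. If $u$ solves \eqref{vector}
with $a=-\nu/\kappa$, where $\kappa>0$, then $\kappa u(\kappa t,\cdot)$ solves
\[
u_{t}+u\cdot\nabla u-\nu\Delta u+\kappa(-\Delta)^{m}u=0.
\]
For $\nu>0$ and $\kappa=0$, all smooth periodic solutions of this equation are
global. By Theorem \ref{vectorTheorem}, this fails for every $\kappa>0$ once
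$m\geq m_{*}$ and $n\geq2$. In particular, the theorem of Lions has no analogue
for the Burgers system.

The sign of $\beta$ in Theorem \ref{scalarTheorem} is essential. The computation
\eqref{cancellation} applies equally to periodic functions, and it shows that the
nonlinearity does not contribute to the evolution of \eqref{indefinite}. When
$\beta\leq0$, this quantity controls the $L^{2}$ norm of the field
\eqref{embedding}, which therefore grows at most exponentially. By contrast, each
sufficiently small positive $\beta$ allows that norm to become infinite in finite
time, provided $m$ is large enough.

Finally, we have used two small parameters, $\beta$ and $1/m$. The fields
\eqref{embedding} which blow up are not gradients, and we do not know whether the
family of profiles continues to $\beta=1$. Nor have we shown that the singularity
is stable: the construction adjusts finitely many directions without counting
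them. Determining the least order $m$ at which \eqref{vector} can blow up in two
dimensions would require quantitative information which our compactness argument
does not provide.

\begin{thebibliography}{99}

\bibitem{AKM} R.V. Abramov, G. Kova\v{c}i\v{c}, and A.J. Majda, Hamiltonian
structure and statistically relevant conserved quantities for the truncated
Burgers-Hopf equation, \emph{Comm. Pure Appl. Math.} 56 (2003).

\bibitem{AS} M. Abramowitz and I.A. Stegun, \emph{Handbook of Mathematical
Functions}, National Bureau of Standards, 1964.

\bibitem{ABC} D. Albritton, E. Bru\'e, and M. Colombo, Gluing non-unique
Navier-Stokes solutions, \emph{Ann. PDE} 9 (2023).

\bibitem{ALN} D.M. Ambrose, M.C. Lopes Filho, and H.J. Nussenzveig Lopes,
Existence and analyticity of solutions of the Kuramoto-Sivashinsky equation with
singular data, arXiv:2308.08078.

\bibitem{ambroseMazzucato1} D.M. Ambrose and A.L. Mazzucato, Global existence and
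analyticity for the 2D Kuramoto-Sivashinsky equation, \emph{J. Dynam.
Differential Equations} 31 (2019).

\bibitem{ambroseMazzucato2} D.M. Ambrose and A.L. Mazzucato, Global solutions of
the two-dimensional Kuramoto-Sivashinsky equation with a linearly growing mode in
each direction, \emph{J. Nonlinear Sci.} 31 (2021).

\bibitem{AMM} D.M. Ambrose, A.L. Mazzucato, and R. Montalto, Nonlinear
instability in the 2D Kuramoto-Sivashinsky equation, arXiv:2607.19887.

\bibitem{BMR} Y. Bahri, Y. Martel, and P. Rapha\"el, Self-similar blow-up
profiles for slightly supercritical nonlinear Schr\"odinger equations,
\emph{Ann. Henri Poincar\'e} 22 (2021).

\bibitem{BBT} H. Bellout, S. Benachour, and E.S. Titi, Finite-time singularity
versus global regularity for hyper-viscous Hamilton-Jacobi-like equations,
\emph{Nonlinearity} 16 (2003).

\bibitem{CRS} C. Collot, P. Rapha\"el, and J. Szeftel, On the stability of type I
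blow up for the energy super critical heat equation, \emph{Mem. Amer. Math. Soc.}
260 (2019).

\bibitem{frisch} U. Frisch, S. Kurien, R. Pandit, W. Pauls, S.S. Ray, A. Wirth,
and J.-Z. Zhu, Hyperviscosity, Galerkin truncation, and bottlenecks in
turbulence, \emph{Phys. Rev. Lett.} 101 (2008); arXiv:0803.4269.

\bibitem{GMP} V.A. Galaktionov, E. Mitidieri, and S.I. Pohozaev, On global
solutions and blow-up for Kuramoto-Sivashinsky-type models, and well-posed
Burnett equations, arXiv:0902.0257.

\bibitem{jinKohn} W. Jin and R.V. Kohn, Singular perturbation and the energy of
folds, \emph{J. Nonlinear Sci.} 10 (2000).

\bibitem{KWYZ} N. Khanal, J. Wu, J.-M. Yuan, and B.-Y. Zhang, Complex-valued
Burgers and KdV-Burgers equations, arXiv:0901.2132.

\bibitem{koch} H. Koch, Self-similar solutions to super-critical gKdV,
\emph{Nonlinearity} 28 (2015).

\bibitem{kuramoto} Y. Kuramoto and T. Tsuzuki, Persistent propagation of
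concentration waves in dissipative media far from thermal equilibrium,
\emph{Progr. Theoret. Phys.} 55 (1976).

\bibitem{LRY} A. Larios, M.M. Rahman, and K. Yamazaki, Regularity criteria for
the Kuramoto-Sivashinsky equation in dimensions two and three, arXiv:2112.07634.

\bibitem{lariosTiti} A. Larios and E.S. Titi, Global regularity vs. finite-time
singularities: some paradigms on the effect of boundary conditions and certain
perturbations, arXiv:1401.1534.

\bibitem{lariosYamazaki} A. Larios and K. Yamazaki, On the well-posedness of an
anisotropically-reduced two-dimensional Kuramoto-Sivashinsky equation,
\emph{Phys. D} 411 (2020).

\bibitem{liebLoss} E.H. Lieb and M. Loss, \emph{Analysis}, second edition,
American Mathematical Society, 2001.

\bibitem{lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des
probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{pokhozhaev} S.I. Pokhozhaev, On blow-up of solutions of the
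Kuramoto-Sivashinsky equation, \emph{Sb. Math.} 199 (2008).

\bibitem{rostKrug} M. Rost and J. Krug, Anisotropic Kuramoto-Sivashinsky equation
for surface growth and erosion, \emph{Phys. Rev. Lett.} 75 (1995).

\bibitem{sellTaboada} G.R. Sell and M. Taboada, Local dissipativity and
attractors for the Kuramoto-Sivashinsky equation in thin 2D domains,
\emph{Nonlinear Anal.} 18 (1992).

\bibitem{sivashinsky} G.I. Sivashinsky, Nonlinear analysis of hydrodynamic
instability in laminar flames. I. Derivation of basic equations, \emph{Acta
Astronaut.} 4 (1977).

\bibitem{tadmor} E. Tadmor, The well-posedness of the Kuramoto-Sivashinsky
equation, \emph{SIAM J. Math. Anal.} 17 (1986).

\end{thebibliography}

\end{document}
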